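# On the necessity of fixed-order LMI conditions for time-delay systems arising from Legendre and trigonometric projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work concerns linear matrix inequality (LMI) tests for linear systems with one constant delay. Bajodek, Seuret and Gouaisbaut proved that a stable system satisfies the Bessel–Legendre LMI at an explicit order. That order is exponential in the delay and tends to infinity at the stability boundary. We show that a single LMI, whose size does not depend on the stability margin, is necessary and sufficient once the Legendre polynomials are completed by finitely many explicit trigonometric functions. For $n_x$ states, a delayed matrix $A_d$ of rank $n_z$ and $r=\bar h(|A|+|A_d|)$, the order $\max\{2n_xn_z,\lceil 2r\rceil+3\}$ suffices for all delays up to $\bar h$. The same matrices count the unstable characteristic roots. We also prove that the trigonometric functions are unavoidable and that, for $n_x\ge3$, $n_z\ge2$ and $r\ge7$, the order is optimal up to an absolute factor. In particular, no order depending on the dimension alone can suffice.

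**Keywords:** Time-delay systems; Lyapunov–Krasovskii functionals; LMI; Bessel inequality; Converse theorems.

## 1 Introduction

The Lyapunov–Krasovskii method reduces the stability analysis of a linear delay system to the search for a quadratic functional [9,11]. Restricting the search to a finite-dimensional family gives an LMI, which is a priori only sufficient. A prominent example is the hierarchy of Seuret and Gouaisbaut [16], built on the first $N$ Legendre coefficients of the state. Feng and Nguang [7] extended this construction to bases that solve a linear differential equation.

Several converse results are available. Peet and Bliman [15] showed that polynomial functionals are not conservative. The closest work is that of Bajodek, Seuret and Gouaisbaut [1], who proved that stability implies feasibility of the Legendre LMI at an explicit order. Their order reaches $10^{13}$ on a scalar example, and it diverges when a characteristic root approaches the imaginary axis. Another line of work tests the positivity of matrices built from the delay Lyapunov matrix [2,5,8], most recently through exponential test functions [4]. These tests are not LMI feasibility problems, and their sizes involve bounds on the Lyapunov matrix, which degenerates at the stability boundary.

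For an ordinary differential equation, one Lyapunov inequality of known size decides stability, however small the margin is. This raises two questions for delay systems.

- Is there an LMI of Bessel type that is necessary and sufficient at an order independent of the stability margin?
- What is the smallest such order, and can it depend on the dimension only?

Theorem 2 answers the first question positively, with the order
$$N^*=\max\{2n_xn_z,\ \lceil 2r\rceil+3\},\qquad r=\bar h(|A|+|A_d|).$$
The functional has the same structure as in [1]. Only the basis changes, and Lemma 5 shows that it has to. Theorem 3 addresses the second question. The term $2n_xn_z$ is attained exactly. The optimal growth in $r$ is linear for $n_z\ge2$, with sharp coefficient $1/\pi$, and is of order $\log r/\log\log r$ for $n_z=1$.

The proofs do not use the Lyapunov matrix. They read the LMI in the frequency domain, as was done for other delay criteria in [3,17], and use the classical Kronecker-product description of the imaginary roots [6,12]. The new ingredient is a cancellation. The loss in the Bessel inequality is proportional to the polynomial that defines the basis, and this polynomial can be chosen to offset every peak of the resolvent, for all delays at once.

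Section 2 states the LMI. Section 3 proves its necessity at order $N^*$, and Section 4 studies the optimal order. Section 5 treats two examples. The technical proofs for Section 4 are gathered in the appendices.

*Notations:* $|\cdot|$ is the Euclidean or spectral norm and $\|\cdot\|$ is the $\mathcal L_2$ norm on the interval under consideration. The sets of real symmetric and of positive definite matrices are $\mathbb S^n$ and $\mathbb S^n_+$. We write $M^*$ for the conjugate transpose, $\mathcal H(M)=M+M^\top$, $\otimes$ for the Kronecker product and $D$ for differentiation. Positive constants $c,c_\varepsilon,\dots$ depend only on their subscripts and may change from line to line.

## 2 Sufficient LMI stability conditions on a general basis

### 2.1 System data

We study
$$\dot x(t)=Ax(t)+A_dx(t-h),\qquad t\ge0,\tag{1}$$
with $h>0$, $A,A_d\in\mathbb R^{n_x\times n_x}$ and piecewise continuous initial functions. Let $n_z\ge1$ be the rank of $A_d$. Write $A_d=BC$ with $CC^\top=I_{n_z}$, so that $|B|=|A_d|$. Set $x_t(\theta)=x(t+\theta)$ and
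$$\rho=|A|+|A_d|,\qquad m=2n_xn_z,\qquad \Delta(s)=sI-A-e^{-hs}A_d .$$
The characteristic roots are the zeros of $\det\Delta$. System (1) is globally exponentially stable (GES) if and only if they all have negative real part [10].

### 2.2 Definition of the basis functions

**Definition 1.** For a real monic polynomial $p$ of degree $N\ge1$, let $\mathcal F_p$ be the space of solutions of $p(D)g=0$. Let $f$ be a column of $N$ real functions forming a basis of $\mathcal F_p$ that is orthonormal in $\mathcal L_2(-h,0)$, and define $L$ by $f'=Lf$. The integer $N$ is the *order*.

The eigenvalues of $L$ are the roots of $p$. The choice $p=s^N$ gives the normalized Legendre polynomials. A factor $s^2+\omega^2$ adds $\cos\omega\theta$ and $\sin\omega\theta$.

For $\zeta(z)=\int_{-h}^0f(\theta)\otimes z(\theta)\,d\theta$ and $S\in\mathbb S_+^{n_z}$, Bessel's inequality reads
$$\int_{-h}^0z^\top Sz\,d\theta\ \ge\ \zeta(z)^\top(I_N\otimes S)\zeta(z),\tag{2}$$
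with equality if and only if the components of $z$ belong to $\mathcal F_p$.

For a monic complex polynomial $d$ of degree $n\ge1$, let $K_d$ be the solution of $d(D)K_d=0$ with $K_d^{(j)}(0)=0$ for $j<n-1$ and $K_d^{(n-1)}(0)=1$. Then $K_{s-\lambda}(t)=e^{\lambda t}$ and
$$K_{d_1d_2}(t)=\int_0^tK_{d_1}(t-\tau)K_{d_2}(\tau)\,d\tau .$$
By induction, if all the roots of $d$ are on the imaginary axis, then
$$|K_d(t)|\le\frac{|t|^{n-1}}{(n-1)!},\qquad t\in\mathbb R.\tag{3}$$

### 2.3 Sufficient LMI conditions

Define
$$\mathbf A=\begin{bmatrix}A&0\\ f(0)\otimes C&-L\otimes I_{n_z}\end{bmatrix},\qquad \mathbf B=\begin{bmatrix}B\\-f(-h)\otimes I_{n_z}\end{bmatrix}.$$
The next result is standard [1,7,16].

**Theorem 1.** *System (1) is GES if there exist $(P,R,S)\in\mathbb S^{n_x+Nn_z}\times\mathbb S_+^{n_z}\times\mathbb S_+^{n_z}$ such that*
$$\Phi_p^+=P+\operatorname{diag}(0,\ I_N\otimes S)\succ0,\tag{4a}$$
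$$\Phi_p^-=\begin{bmatrix}\mathcal H(P\mathbf A)+\operatorname{diag}\big(C^\top(hR+S)C,\ -I_N\otimes R\big)&P\mathbf B\\ \mathbf B^\top P&-S\end{bmatrix}\prec0.\tag{4b}$$

*Proof.* Let $\xi=(\varphi(0),\zeta(C\varphi))$ and
$$\mathcal V(\varphi)=\xi^\top P\xi+\int_{-h}^0\varphi^\top(\theta)C^\top\big(S+(\theta+h)R\big)C\varphi(\theta)\,d\theta.\tag{5}$$
Along (1), $\dot\xi=\mathbf A\xi+\mathbf Bw$ with $w=Cx(t-h)$. Inequality (2) gives $\mathcal V\ge\xi^\top\Phi_p^+\xi$ and $\dot{\mathcal V}\le v^\top\Phi_p^-v$, where $v=(\xi,w)$. The Lyapunov–Krasovskii theorem [9] then applies. $\square$

For $p=s^N$, condition (4) is the LMI of [1] up to a diagonal scaling. Its feasibility depends neither on the orthonormal basis $f$ nor on the full-rank factorization of $A_d$.

We will often evaluate (4b) on complex vectors $v=(\xi,w)=(x,\zeta,w)$ such that $i\omega\xi=\mathbf A\xi+\mathbf Bw$ for some real $\omega$. With $z=Cx$, this means
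$$i\omega x=Ax+Bw,\tag{6a}$$
$$\big((i\omega I+L)\otimes I\big)\zeta=f(0)\otimes z-f(-h)\otimes w.\tag{6b}$$
On such vectors the terms in $P$ vanish:
$$v^*\Phi_p^-v=z^*(hR+S)z-\zeta^*(I_N\otimes R)\zeta-w^*Sw.\tag{7}$$
The *mismatch* $\tilde w=w-e^{-i\omega h}z$ measures how far $w$ is from the delayed value of $z$. By (6a), $\Delta(i\omega)x=B\tilde w$.

## 3 Necessity of the LMI conditions: An order independent of the margin

This section proves a converse of Theorem 1 for one explicit polynomial $p$. Each of the following steps occupies a subsection.

- *Step 1.* Bound the mismatch from above, using (6b).
- *Step 2.* Bound it from below, using (6a).
- *Step 3.* Compare the two bounds to obtain (4b).
- *Step 4.* Determine the signs of the eigenvalues of $\Phi_p^+$.
- *Step 5.* Select the order.

### 3.1 Upper bound on the mismatch

From now on, $\|K_d\|$ is taken on $(-h/2,h/2)$.

**Lemma 1.** *Let $d$ be a nonconstant monic complex divisor of $p$. Every solution of (6b) satisfies*
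$$|\tilde w|\le\sqrt{\tfrac{3h}2}\;|d(-i\omega)|\,\|K_d\|\,\Big(|z|^2+|w|^2+\tfrac1h|\zeta|^2\Big)^{1/2}.$$

*Proof.* Let $g=a^\top f$ with $a\in\mathbb C^N$. Multiplying (6b) by $a^\top\otimes I$ and using orthonormality, we get
$$g(0)z-g(-h)w=\big(a^\top(i\omega I+L)\otimes I\big)\zeta,\qquad |a^\top(i\omega I+L)|=\|g'+i\omega g\|.\tag{8}$$
Write $d(s)-d(-i\omega)=(s+i\omega)d_1(s)$ and choose $g(\theta)=(d_1(D)K_d)(\theta+h/2)$. This function belongs to $\mathcal F_p$. Since $d_1$ is monic of degree $\deg d-1$,
$$g(-h/2)=1,\qquad g'(\theta)+i\omega g(\theta)=-d(-i\omega)K_d(\theta+h/2).$$
Put $u(\theta)=e^{i\omega(\theta+h/2)}g(\theta)$ and $\varepsilon=\sqrt h\,|d(-i\omega)|\,\|K_d\|$. Then $u(-h/2)=1$ and $\|u'\|=\varepsilon/\sqrt h$. The Cauchy–Schwarz inequality on each half of $[-h,0]$ gives
$$|u(0)-1|^2+|u(-h)-1|^2\le\varepsilon^2/2.$$
By (8), $|u(0)e^{-i\omega h}z-u(-h)w|\le\varepsilon|\zeta|/\sqrt h$. Hence
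$$|\tilde w|\le\varepsilon|\zeta|/\sqrt h+|u(0)-1|\,|z|+|u(-h)-1|\,|w|,$$
and the Cauchy–Schwarz inequality concludes. $\square$

### 3.2 Lower bound on the mismatch

On pairs $(X,Y)\in\mathbb C^{n_x\times n_z}\times\mathbb C^{n_z\times n_x}$, with the Frobenius norm, consider the map
$$\mathcal M(X,Y)=\big(AX+BYC^\top,\ -CXB^\top-YA^\top\big).$$
It is represented by a real $m\times m$ matrix with $|\mathcal M|\le\rho$. This is a rank-reduced form of the matrix of Louisell [12]. With $\lambda_1,\dots,\lambda_m$ its eigenvalues, define
$$\chi(s)=\prod_{j=1}^m(s-i\operatorname{Im}\lambda_j).\tag{9}$$
The polynomial $\chi$ is real, has its roots on the imaginary axis, and does not depend on $h$.

**Lemma 2.** *Every solution of (6a) satisfies*
$$|\chi(i\omega)|\,|z|\le\sqrt{2e}\;\rho\,(\omega^2+\rho^2)^{(m-1)/2}\,|\tilde w|.$$

*Proof.* We may assume $z\ne0$. The pair $(X,Y)=(xz^*,wx^*)$ has norm $|x|(|z|^2+|w|^2)^{1/2}$. Equation (6a) and its conjugate transpose give
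$$(i\omega I-\mathcal M)(X,Y)=\big(0,\ (zz^*-ww^*)B^\top\big).$$
The matrix $ww^*-zz^*=\tilde ww^*+e^{-i\omega h}z\tilde w^*$ has Frobenius norm at most $|\tilde w|(|z|+|w|)$. Therefore the least singular value $\mu$ of $i\omega I-\mathcal M$ satisfies
$$\mu|z|\le\mu|x|\le\sqrt2\,\rho\,|\tilde w|.$$
Since $\mathcal M$ is real, the squares of all the singular values sum to at most $m(\omega^2+\rho^2)$. By the inequality of arithmetic and geometric means, the product of the $m-1$ largest is at most
$$\Big(\frac{m(\omega^2+\rho^2)}{m-1}\Big)^{(m-1)/2}\le\sqrt e\,(\omega^2+\rho^2)^{(m-1)/2}.$$
It remains to note that $|\chi(i\omega)|\le|\det(i\omega I-\mathcal M)|$. $\square$

### 3.3 Feasibility of LMI condition (4b)

We use the strict Kalman–Yakubovich–Popov (KYP) lemma in the following form, which needs no assumption on the real pair $(\mathbf A,\mathbf B)$ [13, Section 1.2].

*Let $\Theta(\xi,w)$ be a Hermitian form with real coefficients. Suppose it is negative definite on $\{\xi=0\}$ and on $\{i\omega\xi=\mathbf A\xi+\mathbf Bw\}$ for every real $\omega$. Then there is a real symmetric $P$ such that $\Theta(\xi,w)+2\operatorname{Re}\,\xi^*P(\mathbf A\xi+\mathbf Bw)$ is negative definite.*

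For a parameter $\sigma\ge2$, consider the following strengthening of (4b), in which $P$ is the only unknown:
$$R=I_{n_z},\qquad S=\sigma hI_{n_z},\qquad \Phi_p^-+\operatorname{diag}(0,\ hI_{n_z})\prec0.\tag{10}$$
Let $\gamma=\sqrt{(\sigma+1)/(\sigma-1)}$. Let $\Omega$ be the set of real $\omega$ for which (6a) has a solution with $z\neq0$ and $|w|\le\gamma|z|$. Taking norms in (6a) shows that $\Omega\subset[-\gamma\rho,\gamma\rho]$.

**Lemma 3.** *Assume that (1) has no characteristic root on the imaginary axis. Assume also that for each $\omega\in\Omega$ there is a monic complex polynomial $q$ such that $\chi q$ divides $p$ and*
$$E:=3\sqrt{(\sigma+2)h}\;\rho\,(\omega^2+\rho^2)^{(m-1)/2}\,|q(-i\omega)|\,\|K_{\chi q}\|<1.\tag{11}$$
*Then (10) is feasible.*

*Proof.* We apply the KYP lemma to
$$\Theta=(\sigma+1)h|z|^2-|\zeta|^2-(\sigma-1)h|w|^2,$$
which is negative definite on $\{\xi=0\}$. It suffices to show that a solution of (6) with $\Theta\ge0$ is zero.

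We first show that $\tilde w=0$. If $z=0$, then $\Theta\ge0$ forces $w=0$. If $z\ne0$, then $\Theta\ge0$ gives $\omega\in\Omega$ and
$$|z|^2+|w|^2+|\zeta|^2/h\le(\sigma+2)|z|^2.$$
Apply Lemma 1 with $d=\chi q$, and then Lemma 2. Since $|\chi(-i\omega)|=|\chi(i\omega)|$ and $\sqrt{3e}<3$,
$$|\tilde w|\le\sqrt{\tfrac32(\sigma+2)h}\;|q(-i\omega)|\,\|K_{\chi q}\|\,|\chi(i\omega)|\,|z|\le E\,|\tilde w|.$$
So $\tilde w=0$ in both cases.

Now $\Delta(i\omega)x=0$, hence $x=0$. Then $\Theta\ge0$ forces $\zeta=0$ and $w=0$. $\square$

### 3.4 Signature of the matrix in LMI condition (4a)

The extra term in (10) yields an analogue of the inertia theorem of Ostrowski and Schneider [14].

**Lemma 4.** *If (10) holds, then (1) has no characteristic root on the imaginary axis and $\Phi_p^+$ is nonsingular. The number of negative eigenvalues of $\Phi_p^+$ equals the number $n_u$ of characteristic roots with positive real part, counted with multiplicity.*

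*Proof.* For $\tau\in\{0,h\}$, let
$$\mathcal V_\tau(\varphi)=\xi^\top P\xi+\int_{-h}^0(\sigma h+\tau+\theta)|C\varphi(\theta)|^2d\theta .$$
Along (1), the derivative of the integral is
$$(\sigma h+\tau)|z|^2-(\sigma h+\tau-h)|w|^2-\|Cx_t\|^2,$$
which is at most $\Theta$ by (2). Thus (10) provides $\varepsilon>0$ such that
$$\dot{\mathcal V}_\tau\le-\varepsilon|\xi|^2,\qquad\tau\in\{0,h\}.\tag{12}$$
The Hermitian extension of $\mathcal V_\tau$ is constant along a solution $e^{i\omega t}x_0$, so (12) excludes imaginary roots.

By [10, Chapter 7], the space of continuous initial functions therefore splits as $\mathcal X_u\oplus\mathcal X_s$, with $\dim\mathcal X_u=n_u$. Solutions starting in $\mathcal X_s$ decay exponentially as $t\to+\infty$. Those starting in $\mathcal X_u$ extend to $\mathbb R$ and decay exponentially as $t\to-\infty$.

For $\varphi\in\mathcal X_u\setminus\{0\}$, inequalities (2) and (12) give
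$$\xi^\top\Phi_p^+\xi\le\mathcal V_h(\varphi)\le-\varepsilon\int_{-\infty}^0|x(t)|^2dt<0.$$
Hence $\varphi\mapsto\xi$ is injective on $\mathcal X_u$, and $\Phi_p^+$ has at least $n_u$ negative eigenvalues.

Conversely, given $\xi=(x_0,\zeta)$, define $\varphi(0)=x_0$ and $\varphi(\theta)=C^\top(f^\top(\theta)\otimes I)\zeta$ for $\theta<0$. The resulting state $x_h$ is continuous. It belongs to $\mathcal X_s$ for all $\xi$ in a subspace of codimension at most $n_u$. For nonzero $\xi$ in this subspace, the equality case of (2) and (12) give
$$\xi^\top\Phi_p^+\xi\ge\mathcal V_0(\varphi)\ge\varepsilon\int_0^\infty|\xi(t)|^2dt>0.$$
Hence $\Phi_p^+$ has at most $n_u$ nonpositive eigenvalues. $\square$

### 3.5 Necessary and sufficient LMI conditions

**Theorem 2.** *Let $\bar h>0$, $r=\bar h(|A|+|A_d|)$ and*
$$N^*=\max\{2n_xn_z,\ \lceil2r\rceil+3\},\qquad p^*(s)=s^{N^*-2n_xn_z}\chi(s).\tag{13}$$
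*Let $p$ be $p^*$ or any real monic multiple of it. For every $h\in(0,\bar h]$, the following statements hold.*

*(i) System (1) is GES if and only if LMI (4) is feasible.*

*(ii) System (1) has no characteristic root on the imaginary axis if and only if (10) is feasible with $\sigma=r+2$. For every solution, $\Phi_p^+$ is nonsingular and has exactly $n_u$ negative eigenvalues.*

*Proof.* By Theorem 1 and Lemmas 3 and 4, it suffices to check (11) with $\sigma=r+2$ and $q=s^{N^*-m}$.

Here $\gamma\le1+1/(r+1)$. For $\omega\in\Omega$ we thus have $h|\omega|\le r+1$ and
$$\frac h2\sqrt{\omega^2+\rho^2}\le\frac{r+1}{\sqrt2}.$$
Put $j=N^*-1$, so that $j\ge2(r+1)$. By (3),
$$\sqrt h\,\|K_{p^*}\|\le\frac{h\,(h/2)^j}{j!\sqrt{2j+1}}.$$
Using $j!\ge\sqrt{2\pi j}\,(j/e)^j$, we obtain
$$E\le\frac{3r\sqrt{r+4}}{j!\sqrt{2j+1}}\Big(\frac{r+1}{\sqrt2}\Big)^j\le\frac{3}{4\sqrt\pi}\sqrt{\frac{j+6}2}\,\Big(\frac e{\sqrt8}\Big)^j .$$
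Finally, $e^2/8<e^{-1/13}$ and $(j+6)e^{-j/13}\le13e^{-7/13}<8$. Hence $E^2<72/(32\pi)<1$. $\square$

**Corollary 1.** *If (1) is not GES for any $h>\bar h$, then statement (i) holds for all $h>0$.*

*Proof.* For $h>\bar h$, Theorem 1 shows that (4) is infeasible. $\square$

**Remark 1.** The argument also recovers the converse theorem of [1]. For a GES system, let $\Gamma=\sup_\omega|C\Delta(i\omega)^{-1}B|$, so that $|z|\le\Gamma|\tilde w|$. Use this bound in place of Lemma 2, with $d=p=s^N$. The Legendre LMI is then feasible as soon as
$$\Gamma\sqrt{6(r+4)}\,\Big(\frac{r+1}2\Big)^N<(N-1)!.$$
The role of $\chi$ in (13) is to remove the factor $\Gamma$.

## 4 Necessity of the LMI conditions: Optimality of the order

We first show that the basis has to be adapted to the system.

**Lemma 5.** *Let $i\omega_0$ be a characteristic root of (1) at the delay $h_0>0$, with $\omega_0$ real. If $p(i\omega_0)\ne0$, then (4) is infeasible for all $h$ in a neighborhood of $h_0$.*

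*Proof.* Let $x_0\ne0$ be a null vector of $\Delta(i\omega_0)$ at $h_0$. Put $z_0=Cx_0$ and $w_0=e^{-i\omega_0h_0}z_0$. Choose $f$ continuously in $h$ by the Gram–Schmidt process. Since $p$ is real, $i\omega_0I+L$ is invertible, and we can define
$$a(h)=(i\omega_0I+L)^{-1}\big(f(0)-e^{-i\omega_0h_0}f(-h)\big).$$
The vector $v=(x_0,\,a(h)\otimes z_0,\,w_0)$ satisfies (6) for every $h$. By (7),
$$v^*\Phi_p^-v=\big(h-|a(h)|^2\big)\,z_0^*Rz_0 .$$
We have $a(h_0)=\int_{-h_0}^0f(\theta)e^{i\omega_0\theta}d\theta$ and $e^{i\omega_0\theta}\notin\mathcal F_p$. Bessel's inequality is therefore strict: $|a(h_0)|^2<h_0$. By continuity, $v^*\Phi_p^-v\ge0$ near $h_0$. $\square$

At a positive delay on the boundary of the stability set there is a root $i\omega_0$. Moreover $\omega_0\ne0$, because a root at zero would persist for all delays. Thus the Legendre LMI, at any fixed order, misses stable delays near every such point.

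**Definition 2.** A polynomial $p$ is *exact* for $(A,A_d,\bar h)$ if feasibility of (4) is equivalent to GES for every $h\in(0,\bar h]$. For $n_z\le n_x$, consider all triples with dimension at most $n_x$, $1\le\operatorname{rank}A_d\le n_z$ and $\bar h\rho\le r$. Let $N_{\rm opt}(n_x,n_z,r)$ be the least $N$ such that each of them has an exact polynomial of degree at most $N$.

The polynomial may depend on $(A,A_d,\bar h)$ in any way, and its roots may lie anywhere in $\mathbb C$. The function $N_{\rm opt}$ is nondecreasing in each argument, and $N_{\rm opt}\le N^*$ by Theorem 2.

**Theorem 3.** *The following statements hold.*

*(i) If $n_x$ and $n_z$ are even and $7\le r\le n_xn_z-2$, then $N_{\rm opt}=N^*=2n_xn_z$.*

*(ii) There is an absolute constant $c>0$ such that, for $n_x\ge3$, $n_z\ge2$ and $r\ge7$,*
$$c\,(n_xn_z+r)\le N_{\rm opt}\le N^*\le2(n_xn_z+r).$$

*(iii) For each $\varepsilon>0$ there is $c_\varepsilon$ such that*
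$$N_{\rm opt}\le\Big(\frac1\pi+\varepsilon\Big)r+c_\varepsilon n_xn_z\quad\text{for all }n_x,n_z,r,$$
$$N_{\rm opt}\ge\Big(\frac1\pi-\varepsilon\Big)r-c_\varepsilon\quad\text{if }n_x\ge c_\varepsilon\text{ and }n_z\ge2.$$

*(iv) For fixed $n_x\ge3$ and large $r$, $N_{\rm opt}(n_x,1,r)$ lies between two positive constant multiples of $\log r/\log\log r$.*

*Proof.* Appendix B shows that $N_{\rm opt}(n_x,n_z,7)\ge2n_xn_z$ for even $n_x,n_z$. With Theorem 2, this gives (i).

In the range of (ii), rounding $n_x$ and $n_z$ down to even integers gives $N_{\rm opt}\ge\frac89n_xn_z>5$. Appendix C.1 gives $N_{\rm opt}(3,2,r)\ge cr-5$. These two bounds and (13) prove (ii).

The upper bounds in (iii) and (iv) are proved in Appendix A, and the lower bounds in Appendix C. $\square$

**Remark 2.** Each lower bound in Appendix C uses a single delay, so it remains valid when $p$ may depend on $h$. Hence no order depending only on the dimension makes (4) necessary, even for three states and rank one. The lower bound $2n_xn_z$, in contrast, uses the requirement that one polynomial serve all delays up to $\bar h$.

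## 5 Numerical results

We evaluate formula (13) on two examples taken from [1].

**Example 1.** $A=1$ and $A_d=-2$.

**Example 2.** $A=0$ and $A_d=\begin{bmatrix}-1&0.2\\-0.1&0\end{bmatrix}$.

The table lists orders at which the LMI is guaranteed to be necessary and sufficient, with $\bar h=h$.

| | $h=0.1$ | $h=0.5$ | $h=1$ | $h=2$ |
|---|---|---|---|---|
| Example 1, as reported in [1] | 75 | $10^8$ | $10^{10}$ | $10^{13}$ |
| Example 1, Theorem 2 | 4 | 6 | 9 | 15 |
| Example 2, as reported in [1] | 6 | 537 | $10^7$ | $10^{10}$ |
| Example 2, Theorem 2 | 8 | 8 | 8 | 8 |

Example 1 is GES exactly when $h<\pi/(3\sqrt3)$, and $\chi(s)=s^2+3$. Corollary 1 applies with $\bar h=2/3$ and $p^*=s^5(s^2+3)$. So the LMI built on five Legendre polynomials, $\cos\sqrt3\theta$ and $\sin\sqrt3\theta$ is feasible if and only if $h<\pi/(3\sqrt3)$. By Lemma 5, no number of Legendre polynomials alone achieves this.

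## 6 Conclusions

Adding to the Legendre basis the frequencies given by one delay-independent eigenvalue problem turns the Bessel LMI into an exact stability test of fixed size. The test also counts the unstable roots. Within the family (4), the worst-case order is of size $n_xn_z+r$ in the range of Theorem 3(ii), and it grows like $\log r/\log\log r$ for rank one and fixed $n_x\ge3$. The optimal growth in $r$ for $n_x\le2$ is not determined here.

## Appendix A. Proof of the upper bounds in Theorem 3

By Theorem 1 and Lemmas 3 and 4, $p$ is exact if (11) can be met for all $h\le\bar h$ and $\omega\in\Omega$. Since $\gamma^2\le3$, we have $\omega^2+\rho^2\le4\rho^2$ on $\Omega$. The convolution formula for $K_{\chi q}$ and (3) then give
$$E\le3\sqrt{\sigma+2}\;\frac{r^m}{m!}\;Z,\qquad Z:=h\,|q(-i\omega)|\max_{|t|\le h/2}|K_q(t)|.\tag{14}$$

### A.1 Item (iii)

Fix $\delta\in(0,1/2)$. Let $\sigma=r+2$, $\kappa=2\pi(1-\delta)/\bar h$ and $l_1=\lceil(r+1)/(2\pi(1-\delta))\rceil$. For an integer $J\ge1$, take
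$$p(s)=\chi(s)\prod_{|l|\le l_1+J}(s-i\kappa l).$$
For $\omega\in\Omega$ we have $\bar h|\omega|\le r+1$. An integer $l_0$ nearest to $\omega/\kappa$ thus satisfies $|l_0|\le l_1$. Choose $q(s)=\prod_{|l|\le J}\big(s+i\kappa(l_0+l)\big)$. Then
$$|q(-i\omega)|\le\tfrac12\kappa^{2J+1}(J!)^2,\qquad K_q(t)=\frac{e^{-i\kappa l_0t}}{(2J)!}\Big(\frac{2\sin(\kappa t/2)}\kappa\Big)^{2J}.$$
Indeed, the last function is annihilated by $q(D)$ and is equivalent to $t^{2J}/(2J)!$ at zero.

For $|t|\le\bar h/2$, we have $|\sin(\kappa t/2)|\le\cos(\pi\delta/2)\le e^{-\delta^2}$. Since $4^J(J!)^2/(2J)!\le2J+1$,
$$Z\le\pi(2J+1)e^{-2J\delta^2}\le c_\delta e^{-J\delta^2}.$$
Also, $r^m/m!\le\delta^{-3m}e^{\delta^3r}$ and $\sqrt{r+4}\le c_\delta e^{\delta^3r}$. So (14) gives
$$E\le c_\delta\,\delta^{-3m}e^{2\delta^3r-J\delta^2}.$$
This is less than one for $J=\lceil2\delta r+c_\delta m\rceil$ with $c_\delta$ large enough. Then
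$$\deg p\le\Big(\frac1{\pi(1-\delta)}+4\delta\Big)r+c_\delta m,$$
and it remains to take $\delta$ small. $\square$

### A.2 Item (iv)

Let $n=n_x$ and $n_z=1$. If no delay in $(0,\bar h]$ is stable, every $p$ is exact. Otherwise, by Theorem 1, we may lower $\bar h$ to the supremum of these stable delays.

Write $\det\Delta(s)=a(s)-b(s)e^{-hs}$, where $a(s)=\det(sI-A)$ and $b(s)=C\operatorname{adj}(sI-A)B$. Below, $a$ and $b$ are evaluated at $i\omega$.

*Stability limits the set of high gain.* Let $\Omega_0=\{\omega:|a|<|b|\}$. The function $|a|^2-|b|^2$ is a monic polynomial of degree $2n$ in $\omega$. Its real zeros cut $\mathbb R$ into at most $2n+1$ intervals. On each of them, $\det\Delta(i\omega)$ equals a factor with positive real part times $-be^{-i\omega h}$ (in $\Omega_0$) or times $a$ (outside $\Omega_0$).

Away from their zeros, the arguments of $a$ and $b$ each have total variation at most $n\pi$. At a stable delay, the argument principle shows that $\arg\det\Delta(i\omega)$ increases by $n\pi$ along $\mathbb R$. Therefore
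$$n\pi\le2n\pi+(2n+1)\pi-h\operatorname{meas}\Omega_0 .$$
Letting $h$ tend to $\bar h$ through stable delays gives $\operatorname{meas}\Omega_0\le4\pi n/\bar h$.

*Covering of $\Omega$.* Take $\sigma=2(r+1)^{2n}$. Since (6a) implies $az=bw$, the set $\Omega$ is contained in
$$\Omega'=\{\omega\in[-2\rho,2\rho]:|a|\le\gamma|b|\},$$
which has at most $n$ connected components. On $\Omega'\setminus\Omega_0$,
$$0\le|a|^2-|b|^2\le\frac{2|a|^2}{\sigma+1}\le\Big(\frac{3\rho}{r+1}\Big)^{2n}\le\Big(\frac3{\bar h}\Big)^{2n}.$$
Each such point is thus within $3/\bar h$ of one of the $2n$ roots of $|a|^2-|b|^2$. Hence $\operatorname{meas}\Omega'\le(4\pi+12)n/\bar h$, and $\Omega'$ is covered by at most $26n$ intervals of length $1/\bar h$. Denote their centers by $\nu_l$.

*Choice of $p$.* Take $p=\chi\prod_l(s^2+\nu_l^2)^{J+1}$. For $\omega$ in the $l$-th interval, take $q=(s+i\nu_l)^{J+1}$. By (3), $Z\le1/J!$, so (14) gives $E\le6(r+1)^{3n}/J!$. For large $r$, this is less than one for some $J\le c_n\log r/\log\log r$. $\square$

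## Appendix B. Proof of the lower bound $2n_xn_z$

Let $n=n_x$ and $k=n_z$ be even. We construct a system with $\rho<1.1$ whose stability set has $nk$ boundary points in $(0,2\pi)$, with distinct positive crossing frequencies. By Lemma 5, a polynomial that is exact for $\bar h=2\pi$ then has at least $2nk$ roots. Since $2.2\pi<7$, this proves the bound.

*The system.* Choose $1<\omega_1<\dots<\omega_{n/2}<1.1$ with pairwise irrational ratios. Split $\{1,\dots,n/2\}$ into nonempty blocks $I_1,\dots,I_{k/2}$ of consecutive indices. Put $\omega_{j+n/2}=-\omega_j$ and $I_{l+k/2}=I_l+n/2$. For $j\in I_l$, with $l$ taken modulo $k$, consider
$$\dot y_j=(i\omega_j-\tau\alpha_j)y_j+\tau^{1/k}z_{l-1}(t-h)+\tau\varepsilon z_l(t-h),\qquad z_l=\sum_{j\in I_l}y_j .$$
The real numbers $\alpha_j=\alpha_{j+n/2}$ and $\varepsilon,\tau>0$ are chosen below.

These equations are invariant under $y_j\mapsto\bar y_{j+n/2}$. A unitary change of coordinates therefore turns them into a real system (1) of dimension $n$ and rank at most $k$. For small $\tau$, it has $\rho<1.1$. With $H_l(s)=\sum_{j\in I_l}(s-i\omega_j+\tau\alpha_j)^{-1}$,
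$$\det\Delta(s)=\prod_{j=1}^n(s-i\omega_j+\tau\alpha_j)\Big[\prod_{l=1}^k\big(1-\tau\varepsilon e^{-hs}H_l\big)-\tau e^{-khs}\prod_{l=1}^kH_l\Big].$$

*The roots.* Let $\tau\to0$. All limits below are uniform in $h\in[0,2\pi]$. By Rouché's theorem, the disc $|s|\le2$ contains exactly $n$ roots $s_j(h)$, one near each $i\omega_j$, and they are continuous in $h$. This disc contains every root with nonnegative real part.

Substituting $s=i\omega_j+\tau\mu$ shows that $\tau^{-1}\det\Delta$ converges, locally uniformly in $\mu$, to a nonzero constant times $\mu-\mu_j(h)$. Here
$$\mu_j(h)=-\alpha_j+u_je^{-ik\omega_jh}+\varepsilon e^{-i\omega_jh},\qquad u_j=\prod_{l:\,j\notin I_l}\ \sum_{j'\in I_l}\frac1{i(\omega_j-\omega_{j'})}.$$
Consequently,
$$s_j(h)=i\omega_j+\tau\mu_j(h)+o(\tau).\tag{15}$$
In each sum defining $u_j$, the differences $\omega_j-\omega_{j'}$ have one sign. Since $k-1$ is odd, $u_j$ is nonzero and purely imaginary.

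*The crossings.* Let $j\le n/2$. The equation $u_je^{-ik\phi}=|u_j|$ has $k$ solutions $\phi_{jl}$ in $(0,2\pi)$, all odd multiples of $\pi/(2k)$. Set $\alpha_j=|u_j|\cos\beta$ with $0<\beta<\pi/(2k)$.

For $\varepsilon=0$, we have $\operatorname{Re}\mu_j(h)\ge0$ exactly when $\omega_jh$ is within $\beta/k$ of some $\phi_{jl}$ modulo $2\pi$. By irrationality, these intervals of delays have distinct centers. Fix $\beta$ so small that those meeting $[0,2\pi]$ are pairwise disjoint. The $nk$ delays defined by
$$\omega_jh=\phi:=\phi_{jl}\pm\beta/k$$
then lie in $(0,2\pi)$. Each is a simple zero of $\operatorname{Re}\mu_j$ at which $\operatorname{Re}\mu_{j'}<0$ for the other $j'\le n/2$. These zeros persist for small $\varepsilon$.

Write $\mu_j=i\eta(\varepsilon)$ at such a zero. Then $\eta(0)=\mp|u_j|\sin\beta$. Differentiating with respect to $\varepsilon$ at zero gives
$$-ik|u_j|e^{\mp i\beta}\phi'+e^{-i\phi}=i\eta'(0).$$
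Multiplying by $e^{\pm i\beta}$ and taking real parts, we find
$$\eta'(0)=\mp\frac{\cos\big(\phi_{jl}\mp\beta(1-1/k)\big)}{\sin\beta}.$$
For fixed $j$ and a fixed sign, these $k$ numbers are distinct. Indeed, $\phi_{jl}+\phi_{jl'}$ is a multiple of $\pi/k$, whereas $0<2\beta(1-1/k)<\pi/k$. We can thus fix a small $\varepsilon>0$ such that, for each $j$, the $2k$ values of $\eta$ are distinct.

Finally, take $\tau$ small. By (15), near each of the $nk$ zeros, $\operatorname{Re}s_j$ changes sign while the other conjugate pairs stay in the open left half-plane. This gives a boundary point of the stability set, with crossing frequency $\omega_j+\tau\eta+o(\tau)$. These $nk$ frequencies are positive and distinct. $\square$

## Appendix C. Proof of the lower bounds in $r$

Both proofs use trajectories on which the term $\xi^\top P\xi$ of (5) vanishes at the initial and final times.

**Lemma 6.** *Assume (4) and let $0<T<h$. Let $\dot x=Ax+Bw$ on $[0,T]$, with $w$ continuous and $x(0)=x(T)=0$. If all components of $w$ and $z=Cx$ are orthogonal to $\mathcal F_p$ on $(0,T)$, then*
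$$\int_0^Tz^\top\big(S+(h-T)R\big)z\,dt\le\int_0^Tw^\top(S+TR)w\,dt .$$

*Proof.* Let $\varphi(\theta)=C^\top w(\theta+h)$ on $[-h,T-h]$ and $\varphi=0$ elsewhere. The corresponding solution of (1) equals $x$ on $[0,T]$. Since $\mathcal F_p$ is translation invariant, $\xi=0$ at times $0$ and $T$. The left side is therefore at most $\mathcal V(x_T)$, and the right side is at least $\mathcal V(\varphi)$. By (4b), $\mathcal V(x_T)\le\mathcal V(\varphi)$. $\square$

Consider the real $T$-periodic trigonometric polynomials with frequencies in $[\nu_1,\nu_2]\subset(0,\infty)$. They form a space of dimension at least $(\nu_2-\nu_1)T/\pi-2$. Suppose that
$$N+n+2<(\nu_2-\nu_1)T/\pi.\tag{16}$$
Then this space contains a function $u\ne0$ that is orthogonal to $\mathcal F_p$ on $(0,T)$ and satisfies $u^{(j)}(0)=u^{(j)}(T)=0$ for $j<n$. By integration by parts, $u',\dots,u^{(n)}$ are also orthogonal to $\mathcal F_p$. We call such a function *admissible*.

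### C.1 Items (ii) and (iii)

Let $n\ge3$ and $0<\eta<1/3$. With $e_j$ the canonical vectors, take
$$A=-\eta I+\sum_{j<n}e_{j+1}e_j^\top,\qquad B=\eta\begin{bmatrix}e_1&e_2\end{bmatrix},\qquad C=\begin{bmatrix}e_{n-1}&-e_n\end{bmatrix}^\top .$$
Then $\rho\le1+2\eta$, and
$$C(sI-A)^{-1}B=\frac\eta{(s+\eta)^n}\begin{bmatrix}s+\eta&(s+\eta)^2\\-1&-(s+\eta)\end{bmatrix}$$
is nilpotent. Hence $\det\Delta(s)=(s+\eta)^n$, and the system is GES for every delay.

Let $h=r/(1+2\eta)$ and $T=(1-\eta)h$. Suppose that (4) holds and that $u$ is admissible with frequencies in $[\eta,\nu]$. Lemma 6 applies to
$$x_j=(D+\eta)^{n-j}u,\qquad w=\big(\eta^{-1}(D+\eta)^nu,\ 0\big),\qquad z=(u'+\eta u,\ -u).$$
Put $Q=S+hR$, so that $S+(h-T)R\succeq\eta Q$ and $S+TR\preceq Q$. Since $\int_0^Tuu'=0$, we have $\int_0^Tz^\top Qz\ge Q_{11}\|u'\|^2$. Lemma 6 and Parseval's identity give
$$\eta^3\|u'\|^2\le\|(D+\eta)^nu\|^2\le4(\nu+\eta)^{2n-2}\|u'\|^2 .$$
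This is impossible when $4(\nu+\eta)^{2n-2}<\eta^3$. In that case (16) must fail, that is,
$$N\ge\frac{(\nu-\eta)(1-\eta)}{1+2\eta}\,\frac r\pi-n-2.$$
The choice $n=3$, $\eta=1/400$, $\nu=2\eta$ gives $N_{\rm opt}(3,2,r)\ge cr-5$. The choice $\nu=1-2\eta$, with $\eta$ small and then $n$ large, gives the lower bound in (iii). $\square$

### C.2 Item (iv)

Let $h=1$ and let $M$ be large. Consider
$$G(s)=C(sI-A)^{-1}B=-\frac{(s+2)^2}{(s+\frac12)(s+4)}\cdot\frac M{s+M}=\frac{b(s)}{a(s)},$$
with $a$ monic of degree three. The series connection of the two factors is a minimal realization with $n_x=3$, $n_z=1$ and $\rho\le cM$. We have
$$|G(i\omega)|^2=\Big(1+\frac{12-\frac{33}4\omega^2}{(\omega^2+\frac14)(\omega^2+16)}\Big)\frac{M^2}{M^2+\omega^2}.\tag{17}$$
Thus $|G(i\omega)|<1$ for $\omega>5/4$. For $0\le\omega\le5/4$, the phase of $-G(i\omega)e^{-i\omega}$ lies in $[-\frac\pi2-\frac54-\frac5{4M},0]\subset(-\pi,0]$. So $G(i\omega)e^{-i\omega}$ never meets $[1,\infty)$, and the system is GES by the Nyquist criterion.

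Suppose that (4) holds, normalized by $R=1$. We may assume $N<\sqrt M/(3\pi)-5$, since otherwise the desired bound is immediate.

*High frequencies force $S$ to be large.* Take $T=1/3$ and $n=3$. By (16), there is an admissible $u$ with frequencies in $[\sqrt M,2\sqrt M]$. In controller form, the input $w=a(D)u$ produces the state $(u,u',u'')$ and the output $z=b(D)u$, so Lemma 6 applies. By (17), $\|z\|^2\ge(1-13/M)\|w\|^2$. Hence $(S+\frac23)(1-13/M)\le S+\frac13$, that is,
$$S\ge M/39-2/3.\tag{18}$$

*Low frequencies bound $S$ in terms of $N$.* Choose $\omega\in[0,1]$ such that $|\lambda+i\omega|\ge1/(2N)$ for every root $\lambda$ of $p$. Then (6) has a solution with $z=1$ and $w=1/G(i\omega)$. By (17), $|w|^2\le10/11$. So (4b) and (7) give $|\zeta|^2>S/11$. By (8), there is $g\in\mathcal F_p$ such that
$$\|g'+i\omega g\|=1,\qquad|\zeta|=|g(0)-g(-1)w|.$$

Let $\phi(\theta)=(-\theta(\theta+1))^N$ and $\psi=p(-D)\phi$. Integration by parts gives
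$$\int_{-1}^0g\psi=0,\qquad\Big|\int_{-1}^0e^{-i\omega\theta}\psi\Big|=|p(-i\omega)|\,\Big|\int_{-1}^0e^{-i\omega\theta}\phi\Big|\ge\frac{|p(-i\omega)|}4\Big(\frac3{16}\Big)^N .$$
The last bound uses $\cos\omega\theta\ge1/2$, and $\phi\ge(3/16)^N$ on the middle half of $[-1,0]$.

Markov's inequality states that $\max|P'|\le8N^2\max|P|$ on $[-1,0]$ for polynomials $P$ of degree at most $2N$. It yields
$$\max|\psi|\le4^{-N}\prod_\lambda(|\lambda|+8N^2)\le4^{-N}(19N^3)^N|p(-i\omega)|.$$
Any two values of $e^{i\omega\theta}g(\theta)$ on $[-1,0]$ differ by at most one. For $\theta_0\in\{-1,0\}$, the identity $\int g\psi=0$ therefore gives
$$|g(\theta_0)|\,\Big|\int_{-1}^0e^{-i\omega\theta}\psi\Big|\le\max|\psi|,$$
so that $|g(\theta_0)|\le4(3N)^{3N}$. It follows that $S<704\,(3N)^{6N}$.

Together with (18), this gives $N\ge c\log M/\log\log M$. Taking $M$ proportional to $r$ ends the proof. $\square$
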